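\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\al{\alpha}
\def\be{\beta}
\def\h{\hbar}
\def\ep{\varepsilon}
\def\cur{\mathcal{K}_p}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ff{\mathfrak{f}}
\def\fg{\mathfrak{g}}
\def\wF{\widetilde{F}}
\def\wG{\widetilde{G}}
\def\wV{\widetilde{V}}

\title{\bf The Complete Set of Algebro-Geometric Solutions for the Ruijsenaars-Toda Hierarchy on a Nonsingular Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all complex-valued algebro-geometric solutions of the Ruijsenaars-Toda (RT) hierarchy associated with a nonsingular hyperelliptic curve. They are parametrized by a point of the Jacobian together with an arbitrary two-sided sequence of signs. Constant signs give the known solutions, and alternating signs give solutions of the Volterra lattice. We derive theta function representations and a necessary and sufficient condition for solvability of the initial value problem. For almost every curve there are bounded stationary solutions, but none of them has constant signs and none is almost periodic. In genus at least two, boundedness under all real flows forces the curve to be real with a real branch point, and such solutions exist whenever in addition the points over $1/\h$ are real.
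\end{abstract}

\section{Introduction}

Integrable lattice equations have large families of explicit solutions which come from algebraic curves, and the Toda lattice is the standard example. Its relativistic deformation was introduced by Ruijsenaars \cite{Ru}. In Flaschka variables, and after the reflection $n\mapsto-n$, the Ruijsenaars-Toda (RT) lattice reads
\begin{equation}\label{1.1}
\begin{split}
&\al_t=\al(\be^--\be+\h\al^--\h\al^+),\\
&\be_t=(1+\h\be)(\al-\al^+),
\end{split}
\end{equation}
where $f^\pm(n)=f(n\pm1)$. For $\h=0$ this is the Toda lattice, and for $\be\equiv-1/\h$ it is the Volterra lattice
\begin{equation}\label{1.2}
\al_t=\h\al(\al^--\al^+).
\end{equation}
We refer to \cite{KMZ,Su} for the structure of (\ref{1.1}) and its relation to the Ablowitz-Ladik system.

The algebro-geometric method for lattice equations is presented in \cite{BBEIM,BGHT,GHMT,Kr}. Gesztesy, Holden and Teschl \cite{GHT} solved the complex algebro-geometric initial value problem of the Toda hierarchy for a set of initial divisors of full measure, and together with Michor \cite{GHMT2} they did the same for the Ablowitz-Ladik hierarchy. The periodic RT lattice was studied by Bruschi and Ragnisco \cite{BR}. Theta function solutions of the RT hierarchy were derived by Zhao, Fan and Hou \cite{ZFH}; see also Gong and Geng \cite{GG}.

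The main results of \cite{ZFH}, Theorems 3.5 and 4.7 there, start from an algebro-geometric solution with $\al\ne0$ which is assumed to exist. They assert that the lattice shift acts on the Jacobian of the spectral curve $\cur$ as one fixed translation, determined by an unramified point $P_\h$ over $z=1/\h$. However, only the square of the $y$-coordinate of $P_\h$ is a lattice constant. We shall see that $P_\h$ changes sheets exactly at the sites where $1+\h\be=0$, and that these sites can form any subset of $\Z$. Such solutions are invisible in canonical variables, where $1+\h\be$ is an exponential, but they satisfy all the hypotheses of \cite{ZFH}.

In this paper we prove the following results for nonsingular curves of genus $p\geq1$.
\begin{itemize}
\item[(a)] The algebro-geometric solutions correspond bijectively to the walks on the Jacobian which use two fixed steps, in any order, and avoid two translates of the theta divisor. Both $\al$ and $1+\h\be$ are quotients of theta functions. A branch point at $1/\h$ is allowed (Theorem \ref{thm3}).
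\item[(b)] For every flow we give a necessary and sufficient condition for solvability on a given time interval. Almost every initial divisor gives global solutions for all sign sequences at once (Theorem \ref{thm4}, Corollary \ref{cor4}).
\item[(c)] Every sign sequence occurs for real bounded global solutions with $\al>0$ (Theorem \ref{thm5a}). For almost every complex curve all solutions of the type treated in \cite{ZFH} are unbounded, while bounded stationary solutions of the new type exist (Theorem \ref{thm5b}).
\item[(d)] Let $\cur$ be given by $y^2=R(z)$, with $p\geq2$, $\h\in\R$ and $R(1/\h)\geq0$. Then $\cur$ carries a solution which is bounded under every real flow if and only if $R$ has real coefficients and a real zero (Theorem \ref{thm5c}).
\end{itemize}
Singular curves are not considered. We use the polynomial formalism of \cite{GHMT,ZFH} and Krichever's uniqueness argument for Baker-Akhiezer functions \cite{Kr}. That a multivalued integrable map may become a choice between translations is familiar from Moser and Veselov \cite{MV}. The earlier results closest to (c) and (d) are due to Batchenko and Gesztesy \cite{BG}, who give a reality constraint on the frequencies of quasi-periodic complex Toda solutions, and to Taimanov \cite{Ta}, who describes the smooth one-zone $\mathcal{PT}$-symmetric Schr\"odinger potentials.

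Section 2 recalls the hierarchy. Section 3 classifies the stationary solutions, Section 4 solves the initial value problem, and Section 5 treats boundedness. Two lemmas on generic curves are proved in Appendices A and B. Classical facts on Riemann surfaces are taken from \cite{FK}. No theorem of \cite{ZFH} is used.

\section{The Ruijsenaars-Toda Hierarchy}

In this section we set up the hierarchy and write its stationary equations as two polynomial identities. The following is assumed throughout.

\begin{hypothesis}
$\h\in\C\setminus\{0\}$, $\al,\be\in\C^{\Z}$, and $\al(n)\neq0$ for all $n\in\Z$. In the time-dependent case this holds for each $t$, and $\al(n,\cdot),\be(n,\cdot)$ are of class $C^1$.
\end{hypothesis}

We put
\[
w=\h z-1,\qquad U=\begin{pmatrix}0&1\\ w\al&z+\be\end{pmatrix}.
\]
Define formal series $\ff=\sum_{\ell\geq0}\hat f_\ell z^{-\ell}$ and $\fg=\sum_{\ell\geq0}\hat g_\ell z^{-\ell}$, with $\hat f_0=0$ and $\hat g_0=-1/2$, by
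\begin{align}
&\fg+\fg^-+(z+\be)\ff=0,\label{2.1}\\
&\fg^2+w\al^+\ff\ff^+=1/4.\label{2.2}
\end{align}
Given the coefficients up to order $\ell$, (\ref{2.1}) determines $\hat f_{\ell+1}$ and then (\ref{2.2}) determines $\hat g_{\ell+1}$. Hence the series are unique, and each coefficient is a polynomial in finitely many shifts of $\al,\be$. For example,
\[
\hat f_1=1,\qquad \hat g_1=\h\al^+,\qquad \hat f_2=-\h(\al+\al^+)-\be .
\]
Subtracting from (\ref{2.2}) its backward shift and using (\ref{2.1}), one obtains
\begin{equation}\label{2.3}
(z+\be)(\fg-\fg^-)+w(\al\ff^--\al^+\ff^+)=0 .
\end{equation}
Equations (\ref{2.1}) and (\ref{2.3}) are the recursion relations of \cite{ZFH}.

Let $q(z)$ be a polynomial. Denote by $\wF,\wG$ the polynomial parts of $q\ff,q\fg$, and by $\tilde f$ the coefficient of $z^{-1}$ in $q\ff$. By (\ref{2.1}),
\begin{equation}\label{2.4}
\wG+\tilde f+(z+\be)\wF=-\wG^- .
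\end{equation}
The flow $\mathrm{RT}_q$ is the zero-curvature equation
\begin{equation}\label{2.5}
U_t+U\wV^--\wV U=0,\qquad
\wV=\begin{pmatrix}\wG+\tilde f&\wF\\ w\al^+\wF^+&-\wG\end{pmatrix}.
\end{equation}
Its first row vanishes by (\ref{2.4}), and its second row reads
\[
\al_t=\al(\tilde f-\tilde f^-),\qquad
\be_t=(z+\be)(\wG^--\wG)+w(\al^+\wF^+-\al\wF^-).
\]
The last expression is independent of $z$ by (\ref{2.3}). The $r$th flow of the hierarchy with summation constants $\tilde\delta_\ell$ corresponds to $q=\sum_{s=0}^r\tilde\delta_{r-s}z^{s+1}$, $\tilde\delta_0=1$. The choice $q=z$ gives (\ref{1.1}). A constant term in $q$ only adds a constant multiple of the identity to $\wV$. The $p$th stationary equation is $U\wV^-=\wV U$ with $q$ monic of degree $p+1$.

\begin{lemma}\label{lem2}
The pair $\al,\be$ satisfies a $p$th stationary equation if and only if there are polynomials $F=z^p+\cdots$ and $G=-\frac12z^{p+1}+\cdots$, depending on $n$, and a monic polynomial $R$ of degree $2p+2$, independent of $n$, such that
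\begin{align}
&G+G^-+(z+\be)F=0,\label{2.6}\\
&G^2+w\al^+FF^+=R/4.\label{2.7}
\end{align}
In this case, with the branch $\sqrt R=z^{p+1}+\cdots$ at infinity,
\begin{equation}\label{2.8}
F=\sqrt R\,\ff,\qquad G=\sqrt R\,\fg,
\end{equation}
and
\begin{equation}\label{2.9}
UV^-=VU,\qquad V=\begin{pmatrix}G&F\\ w\al^+F^+&-G\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $U\wV^-=\wV U$. Then $\tilde f$ is a lattice constant, so the traceless part $V$ of $\wV$ satisfies (\ref{2.9}). Its $(1,2)$ entry is (\ref{2.6}), and taking determinants gives (\ref{2.7}). Conversely, (\ref{2.6}) and (\ref{2.7}) imply (\ref{2.8}) by the uniqueness of $\ff,\fg$. Then (\ref{2.9}) follows from (\ref{2.1}) and (\ref{2.3}), and $V=\wV$ when $q$ is the polynomial part of $\sqrt R$.
\end{proof}

We call such a pair a \emph{stationary solution associated with} the curve
\[
\cur:\quad y^2=R(z)=\prod_{m=0}^{2p+1}(z-E_m).
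\]
By (\ref{2.8}), for a fixed curve the coefficients of $F$ and $G$ are fixed polynomials in finitely many shifts of $\al,\be$.

\section{Stationary Algebro-geometric Solutions}

In this section we find all stationary solutions associated with a given curve. From now on, except in Example \ref{ex}, we assume that $p\geq1$ and that the $E_m$ are distinct. One of them may equal $1/\h$.

We compactify $\cur$ by two points $P_-,P_+$, where $y/z^{p+1}\to\pm1$ at $P_\mp$, and write $P^*=(z,-y)$ for $P=(z,y)$. Fix $y_0$ with $y_0^2=R(1/\h)$ and put
\[
Q_\pm=(1/\h,\pm y_0).
\]
By (\ref{2.7}), every stationary solution has a \emph{sign sequence} $\ep\in\{\pm1\}^{\Z}$, defined by
\begin{equation}\label{3.1}
2G(1/\h,n)=\ep(n)y_0 .
\end{equation}
If $y_0=0$, we agree that $\ep\equiv1$ is the only sign sequence. We write $Q(n)=Q_{\ep(n)}$.

Call an effective divisor of degree $p$ \emph{admissible} if it contains neither $P_+$ nor $P_-$ and no divisor of the form $P+P^*$. On a hyperelliptic curve the last condition is equivalent to being nonspecial. For any polynomial $G$, the finite zero divisors of $y/2\pm G$ contain no $P+P^*$. Indeed, vanishing at both $P$ and $P^*$ forces $y=0$, and a zero at a branch point is simple because $y$ is a local coordinate there.

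Given a stationary solution, let $D(n)$ be the greatest common divisor of the finite zero divisors of $F(z,n)$ and $y/2+G(z,n)$. This is the Dirichlet divisor. As in \cite{ZFH} we introduce
\begin{equation}\label{3.2}
\phi(P,n)=\frac{y/2-G}{F}=\frac{w\al^+F^+}{y/2+G}.
\end{equation}

\begin{lemma}\label{lem3a}
The divisor $D(n)$ is admissible, and
\begin{equation}\label{3.3}
(\phi(\cdot,n))=D(n+1)+Q(n)-D(n)-P_- ,
\end{equation}
with no cancellation on the right. Moreover,
\begin{align}
&\phi=z+O(1)\ \text{ at }P_-,\qquad \phi(P_+)=-\h\al^+,\label{3.4}\\
&\phi=z+\be+w\al/\phi^- .\label{3.5}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu$ be a zero of $F$ of order $m$. If $R(\mu)\ne0$, then by (\ref{2.7}) the function $y/2+G$ vanishes to order at least $m$ at $(\mu,-2G(\mu))$, and not at the other point over $\mu$. If $R(\mu)=0$, then $G(\mu)=0$ and (\ref{2.7}) forces $m=1$. Hence $D$ is admissible and $D+D^*$ is the zero divisor of $F$.

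The finite zero divisor of $y/2-G$ is $D^*+D^++Q$. Indeed, by (\ref{2.7}) both divisors project onto the zeros of $wFF^+$ with multiplicities. Over such a zero $\mu$ both are supported at $(\mu,2G(\mu))$, because $G^+(\mu)=-G(\mu)$ when $F^+(\mu)=0$. The two forms of (\ref{3.2}) give (\ref{3.4}), and (\ref{3.3}) follows.

At a point common to $D$ and $D^++Q$ we would have $y=-2G=2G$. Then $G$, $F$ and $wF^+$ would all vanish, and $R$ would have a double zero. Finally, $w\al/\phi^-=(y/2+G^-)/F$, so (\ref{3.5}) is (\ref{2.6}).
\end{proof}

Next we show that any choice of signs leads back to a solution.

\begin{lemma}\label{lem3b}
Let $\ep$ be a sign sequence, and let $D(n)$, $n\in\Z$, be admissible divisors with $D(n+1)+Q(n)\sim D(n)+P_-$. Then exactly one stationary solution associated with $\cur$ has these signs and these Dirichlet divisors.
\end{lemma}

\begin{proof}
There is a unique function $\phi(\cdot,n)$ with divisor (\ref{3.3}) and $\phi=z+O(1)$ at $P_-$. By (\ref{3.4}) and (\ref{3.5}), there is therefore at most one solution.

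To construct it, put $\al^+=-\phi(P_+)/\h$, which is finite and nonzero. Since $(w)=Q_++Q_--P_+-P_-$,
\begin{equation}\label{3.6}
\big(w/\phi(\cdot,n-1)\big)=D(n-1)+Q(n-1)^*-D(n)-P_+ .
\end{equation}
The function $\phi-z-w\al/\phi^-$ is regular at $P_-$. It is also regular at $P_+$, because $\phi^-(P_+)=-\h\al$. Its poles are thus bounded by the nonspecial divisor $D(n)$, so it is a constant. We call this constant $\be(n)$, and (\ref{3.5}) holds.

Let $F$ be the monic polynomial with zero divisor $D+D^*$ on $\cur$. The function $F\phi$ has no finite poles, so $F\phi=Hy-G$ with polynomials $H,G$. Near $P_-$ both $F(\phi(P)-\phi(P^*))=2Hy$ and $F(\phi(P)+\phi(P^*))=-2G$ are asymptotic to $z^{p+1}$. Hence $H=1/2$ and $G=-\frac12z^{p+1}+\cdots$. Comparing divisors and leading terms gives
\[
\phi(P)\phi(P^*)=-w\al^+F^+/F,
\]
which is (\ref{2.7}). So both forms of (\ref{3.2}) hold, and (\ref{3.5}) becomes (\ref{2.6}).

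By Lemma \ref{lem3a}, the Dirichlet divisor of this solution is the finite pole divisor of $\phi$. It has degree $p$ and is contained in $D(n)$, so it equals $D(n)$. Then (\ref{3.3}) shows that the sign sequence is $\ep$.
\end{proof}

To pass to theta functions, choose a canonical homology basis $\{a_k,b_k\}$. Let $\omega=(\omega_1,\dots,\omega_p)$ be the normalized holomorphic differentials, $\Gamma$ their period matrix, $J=\C^p/(\Z^p+\Gamma\Z^p)$ the Jacobian and $\theta$ the Riemann theta function. Let $A(P)=\int^P\omega$ be the Abel map based at a branch point, which we take to be $Q_+$ if $y_0=0$. Fix paths from the base point to $P_-$ and $Q_+$ (the latter constant if $y_0=0$), and use their images under $*$ for $P_+$ and $Q_-$. Then
\[
A(P_\mp)=\pm u,\qquad A(Q_\pm)=\pm v
\]
with $u,v\in\C^p$, and we define the two steps
\[
B_\pm=u\mp v .
\]
In each formula below, all multivalued functions are continued along the same path.

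Let $\Xi$ be the vector of Riemann constants. By Riemann's theorem, a divisor $M$ of degree $p-1$ is equivalent to an effective one if and only if $\theta(\Xi+A(M))=0$. Also, for nonspecial $D\geq0$ of degree $p$, the function $\theta(\Xi+A(D)-A(\cdot))$ has zero divisor $D$. An effective $D$ of degree $p$ is admissible exactly when neither $D-P_+$ nor $D-P_-$ is equivalent to an effective divisor. Hence $D\mapsto\Xi+A(D)$ is a bijection from the admissible divisors onto $J\setminus\Sigma$, where
\[
\Sigma=\{e\in J:\ \theta(e+u)\,\theta(e-u)=0\}.
\]

Let $h_\pm$ be the multivalued function with divisor $Q_\pm-P_-$, with multipliers $1$ along $a_k$ and $\exp(-2\pi i(B_\pm)_k)$ along $b_k$, and with $h_\pm=z+O(1)$ at $P_-$. It is the exponential of an abelian integral of the third kind with $a$-periods in $2\pi i\Z$. Put
\[
C_\pm=-h_\pm(P_+)/\h,\qquad C'_\pm=\h\,h_\pm(Q_\mp).
\]
These constants do not depend on the solution. We have $C_\pm\ne0$, and $C'_\pm=0$ if and only if $y_0=0$.

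\begin{theorem}\label{thm3}
For a point $e(0)$ and a sign sequence $\ep$, define
\begin{equation}\label{3.7}
e(n+1)=e(n)+B_{\ep(n)},\qquad \tau_\pm(n)=\theta(e(n)\pm u),\qquad n\in\Z .
\end{equation}
The map $(\al,\be)\mapsto(\Xi+A(D(0)),\ep)$ is a bijection from the stationary solutions associated with $\cur$ onto the pairs $(e(0),\ep)$, $e(0)\in J$, such that $e(n)\notin\Sigma$ for all $n\in\Z$. One has $e(n)=\Xi+A(D(n))$ in $J$, and
\begin{align}
\phi(P,n)&=h_{\ep(n)}(P)\,\frac{\tau_-(n)}{\tau_-(n+1)}\,
\frac{\theta(e(n+1)-A(P))}{\theta(e(n)-A(P))},\label{3.8}\\
\al(n)&=C_{\ep(n-1)}\,\frac{\tau_+(n)\,\tau_-(n-1)}{\tau_+(n-1)\,\tau_-(n)},\label{3.9}\\
1+\h\be(n)&=\begin{cases}
C'_{\ep(n)}\,\dfrac{\tau_+(n)\,\tau_-(n)}{\tau_+(n-1)\,\tau_-(n+1)},&\ep(n)=\ep(n-1),\\[3mm]
0,&\ep(n)\neq\ep(n-1).
\end{cases}\label{3.10}
\end{align}
In particular, if $R(1/\h)\neq0$, then $1+\h\be$ vanishes exactly at the sign changes of $\ep$. If $R(1/\h)=0$, then $\be\equiv-1/\h$.
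\end{theorem}

\begin{proof}
By Abel's theorem, the relation $D(n+1)+Q(n)\sim D(n)+P_-$ is equivalent to the recursion in (\ref{3.7}). The bijection therefore follows from Lemmas \ref{lem3a} and \ref{lem3b}.

The theta quotient in (\ref{3.8}) has multipliers $1$ along $a_k$ and $\exp(2\pi i(B_{\ep(n)})_k)$ along $b_k$. So the right side of (\ref{3.8}) is single-valued. It has divisor (\ref{3.3}) and equals $z+O(1)$ at $P_-$, hence it is $\phi$. Evaluation at $P_+$ gives (\ref{3.9}).

The point $Q(n-1)^*$ has Abel image $-\ep(n-1)v$, and
\[
\theta\big(e(n)+\ep(n-1)v\big)=\theta\big(e(n-1)+u\big)=\tau_+(n-1)\neq0 .
\]
Thus $Q(n-1)^*$ does not belong to $D(n)$, and by (\ref{3.6}) the function $w\al/\phi^-$ vanishes there. Now (\ref{3.5}) gives
\[
1+\h\be(n)=\h\,\phi\big(Q(n-1)^*,n\big).
\]
We insert (\ref{3.8}). If $\ep(n)\neq\ep(n-1)$, the factor $h_{\ep(n)}$ vanishes. Otherwise $e(n+1)+\ep(n-1)v=e(n)+u$, and we obtain the first line of (\ref{3.10}).
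\end{proof}

\begin{remark}\label{rem3}
If $y_0\neq0$, then $B_+\neq B_-$ in $J$, since distinct points of a curve of positive genus are not linearly equivalent. The linear dependence of $A(D(n))$ on $n$ asserted in \cite[Theorems 3.5 and 4.7]{ZFH} therefore holds if and only if $\ep$ is constant, that is, $1+\h\be$ has no zero. Alternating signs give $\be\equiv-1/\h$, the Volterra case (\ref{1.2}), whose algebro-geometric solutions are treated in \cite{BGHT}.
\end{remark}

The role of the signs can be checked by hand in genus zero.

\begin{example}\label{ex}
Let $p=0$, $\h=1$ and $R=z(z+3)$. For any $\ep\in\{\pm1\}^{\Z}$ put
\[
\al=\tfrac54+\ep^-,\qquad \be=-1-\ep-\ep^-,\qquad F=1,\qquad G=\tfrac12(1-z)+\ep .
\]
Then (\ref{2.6}) and (\ref{2.7}) hold. Directly, $\al+\al^++\be=3/2$ and $(1+\be)(\al-\al^+)=\ep^2-(\ep^-)^2=0$, so this is an equilibrium of (\ref{1.1}).
\end{example}

\section{Time-dependent Algebro-geometric Solutions}

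In this section we let a stationary solution evolve under $\mathrm{RT}_q$, where $q$ is any complex polynomial. Let $I\subseteq\R$ be an open interval containing $0$. As in \cite{ZFH}, an \emph{algebro-geometric solution on $I$} is a pair satisfying the following hypothesis.

\begin{hypothesis}\label{hyp4}
The pair $\al,\be$ satisfies (\ref{2.5}) on $\Z\times I$, and for each $t\in I$ it is a stationary solution associated with $\cur$.
\end{hypothesis}

\begin{lemma}\label{lem4a}
Hypothesis \ref{hyp4} implies $V_t=[\wV,V]$.
\end{lemma}

\begin{proof}
The matrix $X=V_t-[\wV,V]$ is traceless and polynomial in $z$, of degree bounded in $n$. We have $\operatorname{tr}(XV)=\frac12\partial_t\operatorname{tr}V^2=0$. Differentiating (\ref{2.9}) and using (\ref{2.5}) gives $UX^-=XU$. Hence
\[
X=\begin{pmatrix}g&f\\ w\al^+f^+&-g\end{pmatrix},
\]
where $f,g$ satisfy the linear relations (\ref{2.1}) and (\ref{2.3}).

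Suppose $X\neq0$ at some time. Then $g\not\equiv0$ by (\ref{2.1}). Put $m=\max_n\deg g(\cdot,n)$. By (\ref{2.1}), $\deg f\leq m-1$. By (\ref{2.3}), the coefficient $c$ of $z^m$ in $g$ is then independent of $n$, so $c\neq0$. But
\[
\operatorname{tr}(XV)=2gG+w\al^+(fF^++f^+F)=-c\,z^{m+p+1}+O(z^{m+p}),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem4b}
For any stationary solution, the function $\sigma=\wG+\tilde f+\wF\phi$ has its finite poles bounded by $D(n)$, and
\begin{equation}\label{4.1}
\sigma=\tfrac12q+O(z^{-1})\ \text{ at }P_-,\qquad \sigma=-\tfrac12q+O(1)\ \text{ at }P_+ .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from (\ref{3.3}). By (\ref{2.8}) and (\ref{3.2}), $\fg+\ff\phi=\pm1/2$ near $P_\mp$. Since $\wG=q\fg+O(z^{-1})$ and $\wF=q\ff-\tilde fz^{-1}+O(z^{-2})$, we get $\sigma=\pm\frac12q+\tilde f\,(1-\phi/z)+O(z^{-1})$ there. Now use (\ref{3.4}).
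\end{proof}

Let $\Omega$ be the abelian integral of the second kind with vanishing $a$-periods, with poles only at $P_\pm$, and with the expansions (\ref{4.1}). The bilinear relations give
\begin{equation}\label{4.2}
\oint_{b_k}d\Omega=-2\pi i\,(W_q)_k,\qquad\text{where}\quad W_q=\operatorname*{Res}_{P_-}\,q\,\omega\in\C^p .
\end{equation}

\begin{theorem}\label{thm4}
Consider the stationary solution with data $(e(0),\ep)$, and put
\[
e(n,t)=e(n)+tW_q .
\]
An algebro-geometric solution of $\mathrm{RT}_q$ on $I$ with these initial values exists if and only if
\begin{equation}\label{4.3}
e(n,t)\notin\Sigma\quad\text{for all }(n,t)\in\Z\times I .
\end{equation}
It is unique, its sign sequence is $\ep$ at all times, and it is given by (\ref{3.8})--(\ref{3.10}) with $e(n,t)$ in place of $e(n)$.
\end{theorem}

\begin{proof}
Suppose a solution exists. By (\ref{3.1}) and continuity, its signs do not depend on $t$. Fix $n$ and let $Y(z,t)$ solve $Y_t=\wV Y$, with $Y(z,0)$ the identity matrix. Then $Y$ is entire in $z$ and invertible, and $V(t)=YV(0)Y^{-1}$ by Lemma \ref{lem4a}. The vector $\Phi=(1,\phi)^\top$ satisfies $V\Phi=\frac y2\Phi$. Therefore
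\[
Y(z,t)\,\Phi(P,0)=\psi(P,t)\,\Phi(P,t)
\]
with $\psi$ meromorphic on $\cur\setminus\{P_\pm\}$. Multiplication by $Y$ preserves the pole orders of a vector. So by Lemma \ref{lem3a} the divisor of $\psi$ is $D(n,t)-D(n,0)$, even when Dirichlet points collide.

The first component of the differential equation gives $\psi_t=\sigma\psi$. Hence $\psi=\exp(\pm\frac12tq+O(1))$ near $P_\mp$. It follows that $d\psi/\psi-t\,d\Omega$ is a differential of the third kind with residue divisor $D(n,t)-D(n,0)$. Its $a$-periods lie in $2\pi i\Z^p$, and by (\ref{4.2}) its $b$-periods lie in $2\pi i(tW_q+\Z^p)$. The bilinear relations now give
\[
A(D(n,t))-A(D(n,0))=tW_q\quad\text{in }J .
\]
Theorem \ref{thm3}, applied at each time, yields (\ref{4.3}), the formulas and uniqueness.

Conversely, assume (\ref{4.3}). Theorem \ref{thm3} provides a stationary solution for each $t$, and it depends smoothly on $t$. Consider
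\[
\hat\sigma(P,n,t)=\Omega(P)+\partial_t\ln\frac{\theta(e(n,t)-A(P))}{\theta(e(n,t)-u)} .
\]
Along $b_k$ the second term increases by $2\pi i(W_q)_k$, so $\hat\sigma$ is single-valued by (\ref{4.2}). Its finite poles are bounded by $D(n,t)$, and it has the expansions (\ref{4.1}). Thus $\hat\sigma-\sigma$ has poles bounded by a nonspecial divisor and vanishes at $P_-$. Hence $\hat\sigma=\sigma$, and (\ref{3.8}) gives
\begin{equation}\label{4.4}
\phi_t=(\sigma^+-\sigma)\phi .
\end{equation}
By (\ref{3.5}) and (\ref{2.4}), $\sigma^+\phi=w\al^+\wF^+-\wG\phi$. So (\ref{4.4}) says $\Phi_t=(\wV-\sigma)\Phi$. Also, (\ref{3.5}) says $U\Phi^-=\phi^-\Phi$. Differentiating this identity in $t$, we obtain
\[
(U_t+U\wV^--\wV U)\,\Phi^-=0 .
\]
The vectors $\Phi^-(P)$ and $\Phi^-(P^*)$ are independent for generic $z$, which proves (\ref{2.5}).
\end{proof}

\begin{corollary}\label{cor4}
For each $q$ there is a set $\mathcal N\subset J$ of Hausdorff dimension at most $2p-1$ with the following property. For $e(0)\notin\mathcal N$ and every sign sequence, the formulas of Theorem \ref{thm4} define a solution of $\mathrm{RT}_q$ on $\Z\times\R$.
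\end{corollary}

\begin{proof}
Take $\mathcal N=\bigcup_{k,l\in\Z}(\Sigma+kB_++lB_-+\R W_q)$ and note that $\Sigma$ has real dimension $2p-2$.
\end{proof}

\section{Bounded Algebro-geometric Solutions}

A theta function representation does not by itself make a complex solution bounded or quasi-periodic. We begin with the exact criterion for boundedness.

\begin{lemma}\label{lem5}
A family of stationary solutions associated with $\cur$ is uniformly bounded if and only if the closure of the set of all their points $e(n)$ is disjoint from $\Sigma$.
\end{lemma}

\begin{proof}
For fixed $\ep(n-1),\ep(n)$, the right sides of (\ref{3.9}) and (\ref{3.10}) are functions of $e(n)\in J$. They are continuous as long as $e(n-1),e(n),e(n+1)\notin\Sigma$. This proves sufficiency.

Conversely, if the solutions are uniformly bounded, so are the coefficients of $F$ and $G$, by (\ref{2.8}). Any sequence of the corresponding pairs $(D,G)$ thus has a subsequence converging to a pair $(D_\infty,G_\infty)$, where $D_\infty$ consists of finite points. By Hurwitz's theorem, $D_\infty$ is contained in the zero divisor of $y/2+G_\infty$. So it contains no $P+P^*$ and is admissible.
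\end{proof}

We recall some facts on real curves \cite{GH}. If $R$ is real, then $\kappa(z,y)=(\bar z,\bar y)$ is an antiholomorphic involution. Its fixed set is a union of ovals and contains $P_\pm$. Every $\kappa$-fixed divisor class contains a $\kappa$-invariant divisor, and the parity of the degree of that divisor on each oval depends only on the class. Let $J(\R)$ be the group of $\kappa$-fixed classes of degree zero. Its identity component $J(\R)^0$ consists of the classes with all parities even. For real $q$, the residues of $qz^kdz/y$ at $P_-$ are real, so $\R W_q$ maps into $J(\R)^0$. The parity argument in the next proof is classical \cite[Ch.~VI]{Fay}.

\begin{theorem}\label{thm5a}
Let $\h>0$ and $E_0<\dots<E_{2p+1}<1/\h$. Let $D(0)$ have one point over each interval $[E_{2j-1},E_{2j}]$, $j=1,\dots,p$. Then for every $\ep$ and every real $q$ the solution exists on $\Z\times\R$. It is real, bounded and quasi-periodic in $t$, and $\al>0$. It is almost periodic in $n$ if and only if $\ep$ is periodic. In particular, every subset of $\Z$ is the zero set of $1+\h\be$ for such a solution.
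\end{theorem}

\begin{proof}
The ovals are $O_1,\dots,O_p$, over the given intervals, and $O_0$, which contains $P_\pm$ and $Q_\pm$. Adding $B_\pm$ or $tW_q$ preserves the parities. So the class of degree $p$ corresponding to $e(n,t)$ is $\kappa$-fixed and odd on $O_1,\dots,O_p$. By Riemann-Roch it contains an effective $\kappa$-invariant divisor, which must consist of one point on each of these ovals. Such divisors are admissible and form a compact set. Theorem \ref{thm4} and Lemma \ref{lem5} give existence and boundedness. The formulas (\ref{3.9}), (\ref{3.10}) are continuous on the compact torus $e(0)+J(\R)^0$. This gives quasi-periodicity in $t$, and also in $n$ when $\ep$ is periodic.

The function $\phi$ is real, being determined by its divisor and its normalization. Hence $\al,\be$ are real. The arc of $O_0$ over $z\leq E_0$ joins $P_-$ to $P_+$ and contains no zero or finite pole of $\phi$. On this arc $\phi\sim z<0$ near $P_-$, so $\h\al^+=-\phi(P_+)>0$.

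Finally, by (\ref{3.1}) and (\ref{2.8}), $\ep$ is a polynomial in shifts of $\al,\be$. If $\al,\be$ are almost periodic in Bohr's sense, so is $\ep$, and an almost periodic sequence with two values is periodic.
\end{proof}

For generic complex curves the new solutions are the only bounded ones.

\begin{theorem}\label{thm5b}
Fix $\h$ and $p\geq1$. For Lebesgue almost every $(E_0,\dots,E_{2p+1})\in\C^{2p+2}$ the following holds.

(i) Every stationary solution whose signs are periodic on a half-line is unbounded. In particular, every solution with $1+\h\be$ nowhere zero is unbounded, and no solution is almost periodic.

(ii) There are a sign sequence and a nonempty open set of points $e(0)$ which give bounded stationary solutions.
\end{theorem}

\begin{proof}
By Lemma A.1 we may assume that $y_0\neq0$ and that
\begin{equation}\label{5.1}
\Z(kB_++lB_-)\ \text{ is dense in }J\ \text{ for all }(k,l)\in\Z^2\setminus\{0\}.
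\end{equation}
If $\ep$ is periodic on a half-line, the points $e(n)$ contain a half-orbit of one of these translations. Such a half-orbit is dense in the compact group $J$, so Lemma \ref{lem5} applies. An almost periodic solution is bounded and has periodic signs, as in the preceding proof. This proves (i).

By Lemma B.1 there is a walk (\ref{3.7}) which stays at positive distance from $\Sigma$. Small translates of this walk have the same property. So (ii) follows from Theorem \ref{thm3} and Lemma \ref{lem5}.
\end{proof}

For a divisor $\Delta$ of degree zero, let $\omega_\Delta$ be the differential of the third kind with residue divisor $\Delta$ and purely imaginary periods. If $A(\Delta)=r+\Gamma s$ with $r,s\in\R^p$, the bilinear relations show that its $a$- and $b$-periods are $-2\pi is$ and $2\pi ir$, modulo $2\pi i\Z^p$. Identify $J$ with $H_1(\cur,\R)/H_1(\cur,\Z)$. In terms of the intersection product, we then have
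\begin{equation}\label{5.2}
\exp\oint_\gamma\omega_\Delta=\exp\big(2\pi i\,A(\Delta)\circ\gamma\big),\qquad \gamma\in H_1(\cur,\Z).
\end{equation}
These functions of $A(\Delta)$ are all the characters of $J$.

We say that a stationary solution is \emph{bounded under the hierarchy} if, for each real polynomial $q$, it is the initial value of a bounded algebro-geometric solution of $\mathrm{RT}_q$ on $\Z\times\R$. The solution itself may be complex-valued.

\begin{theorem}\label{thm5c}
Let $p\geq2$.

(i) If some solution associated with $\cur$ is bounded under the hierarchy, then $R$ has real coefficients and at least one real zero.

(ii) Conversely, let $R$ have real coefficients and a real zero, and let $\h\in\R$ and $R(1/\h)\geq0$. Let $O\subset\cur$ be the closed curve over an interval which joins two real zeros of $R$ and inside which $R<0$. Let $D_0$ be any $\kappa$-invariant divisor of degree $p$, and put
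\[
e(0)=\Xi+A(D_0)+\vartheta\oint_O\omega,\qquad \vartheta\in\R\setminus\tfrac12\Z .
\]
Then for every sign sequence $\ep$ the data $(e(0),\ep)$ define a solution which is bounded under the hierarchy.
\end{theorem}

\begin{proof}
(i) Let $\mathcal W=\{W_q: q\text{ real}\}$, and let $T$ be the closure of its image in $J$. Each nontrivial character of $T$ is trivial on $\R W$ only for $W$ in a hyperplane of $\mathcal W$. Hence some line $\R W_q$ is dense in $T$. By Theorem \ref{thm4} and Lemma \ref{lem5},
\begin{equation}\label{5.3}
(e(0)+T)\cap\Sigma=\emptyset .
\end{equation}
The theta line bundle thus has a nowhere vanishing section over a coset of $T$. Its Chern class is represented by a translation-invariant K\"ahler form. The restriction of this form to the coset is invariant and exact, hence zero. Therefore $\mathcal W$ contains no complex line, and $\dim_\R\mathcal W\leq p$.

Write $\sqrt R/z^{p+1}=\sum_{\ell\ge0}c_\ell z^{-\ell}$ and $z^{p+1}/\sqrt R=\sum_{\ell\geq0}\hat c_\ell z^{-\ell}$, with $\hat c_\ell=0$ for $\ell<0$. Put $W^{(s)}=W_{z^{s+1}}$. Use on $\C^p$ the coordinates given by the differentials $z^{p-1-m}dz/y$, $0\leq m\leq p-1$. By (\ref{4.2}), the $m$th coordinate of $W^{(s)}$ is $-\hat c_{s-m}$. So $W^{(0)},\dots,W^{(p-1)}$ form a complex basis of $\C^p$, and hence a real basis of $\mathcal W$. Moreover,
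\[
\sum_{j=0}^sc_{s-j}W^{(j)}=0,\qquad s\geq p .
\]
The case $s=p$ shows that $c_1,\dots,c_p$ are real. If $s>p$ and $c_1,\dots,c_{s-1}$ are real, then $c_sW^{(0)}\in\mathcal W$, so $c_s$ is real. Thus $R$ is real, and $T=J(\R)^0$ by dimension.

Suppose $R$ has no real zero. Then the antiholomorphic involution $\rho(z,y)=(\bar z,-\bar y)$ has no fixed point. Put $L=D(0)-P_-$. The $\rho$-invariant divisor $L+\rho L$ has degree $2p-2\geq p$. Its Riemann-Roch space is therefore nonzero, and contains a nonzero $f$ with $f=\overline{f\circ\rho}$. The effective divisor $L+\rho L+(f)$ is $\rho$-invariant, so it equals $M+\rho M$ with $M\geq0$ of degree $p-1$. The class $X$ of $M-L$ satisfies $\rho X=-X$. Since $*$ acts on $J$ as $-1$, this means $X\in J(\R)$.

The real locus is now an unramified double cover of the real projective line. It is either one oval, or two ovals of which one contains $P_+$ and the other $P_-$. Hence $X$ or $X'=X+P_+-P_-$ lies in $T$. But
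\[
D(0)+X-P_-\sim D(0)+X'-P_+\sim M\geq0,
\]
which contradicts (\ref{5.3}).

(ii) The points $P_\pm,Q_\pm$ are fixed by $\kappa$. So for real $q$ all $e(n,t)$ lie in the compact set $e(0)+J(\R)$, and it suffices to show that this set misses $\Sigma$. If it does not, there is an effective divisor $M$ in a class $L+\vartheta[O]$, where $L$ is $\kappa$-fixed of degree $p-1$. The involution $\rho$ fixes $O$ pointwise, and
\[
L+\rho L\sim L+L^*\sim(p-1)(P_++P_-)=(dz/y).
\]
Hence $\Delta=M+\rho M-(dz/y)$ is a $\rho$-invariant divisor with $A(\Delta)=2\vartheta[O]$.

Let $f=\exp\int\omega_\Delta$. By (\ref{5.2}), $f$ is single-valued on the connected surface $\cur\setminus O$. Its boundary values on the two sides of $O$ differ by the factor $e^{\pm4\pi i\vartheta}\neq1$. The differential $f\,dz/y$ has divisor $M+\rho M$ and so is holomorphic. Stokes' theorem gives, for the boundary value on either side,
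\[
\oint_Of\,\frac{dz}{y}=0 .
\]
On the other hand, $\rho^*\omega_\Delta=\overline{\omega_\Delta}$ by uniqueness, so $\omega_\Delta$ is real along $O$. The zeros of $f$ on $O$ have even order. Thus $f$ has constant argument on $O$ away from its zeros. The form $dz/y$ is purely imaginary along $O$ and nowhere zero there. The integral therefore cannot vanish, and this contradiction completes the proof.
\end{proof}

\section*{Appendix A: Density of the Lattice Translations}

The proof below uses a variation of branch points in the manner of Rauch \cite{Ra}.

\medskip
\noindent{\bf Lemma A.1.} For fixed $\h$ and $p\geq1$, (\ref{5.1}) holds for almost every $(E_0,\dots,E_{2p+1})\in\C^{2p+2}$.

\begin{proof}
We work in a small ball of parameters on which $E_0,\dots,E_{2p+1},1/\h$ are distinct. Fix $(k,l)\neq0$ and a nonzero $\gamma\in H_1(\cur,\Z)$. The divisor $\Delta=(k+l)P_--kQ_+-lQ_-$ has Abel image $kB_++lB_-$. A point generates a dense subgroup of $J$ exactly when no nontrivial character equals $1$ on it. By (\ref{5.2}) and countability, it suffices to show that the smooth function
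\[
\lambda(E_0,\dots,E_{2p+1})=\operatorname{Im}\oint_\gamma\omega_\Delta
\]
has no critical point, for then its level sets are null.

Let $\eta\neq0$ be the holomorphic differential with
\[
\gamma=\sum_j\Big(\operatorname{Re}\oint_{a_j}\eta\Big)b_j-\sum_j\Big(\operatorname{Re}\oint_{b_j}\eta\Big)a_j .
\]
It vanishes at no more than $p-1$ branch points. The $*$-even part of $\omega_\Delta$ vanishes at all branch points. The $*$-odd part is $N(z)\,dz/(wy)$ with $\deg N\leq p+1$, and $N\neq0$ because $\Delta\neq\Delta^*$. Among the $2p+2$ branch points there is thus one, $E_m$, at which
\[
\omega_\Delta=(c+O(\xi))\,d\xi,\qquad \eta=(c'+O(\xi))\,d\xi,\qquad cc'\neq0,
\]
where $\xi^2=z-E_m$.

Move $E_m$ along a real path with velocity $\nu\in\C$, keeping the other branch points fixed. Let $\dot\omega$ be the derivative of $\omega_\Delta$ at fixed $z$. The residues of $\omega_\Delta$ and the $z$-coordinates of its poles do not change, and $\dot\xi=-\nu/(2\xi)$. So the only pole of $\dot\omega$ is at $E_m$, with principal part $\frac12c\nu\,\xi^{-2}d\xi$. The bilinear relations give
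\[
\sum_j\Big(\oint_{a_j}\eta\oint_{b_j}\dot\omega-\oint_{b_j}\eta\oint_{a_j}\dot\omega\Big)=\pi i\,cc'\nu .
\]
The periods of $\dot\omega$ are purely imaginary. Taking imaginary parts, we find $\dot\lambda=\pi\operatorname{Re}(cc'\nu)$, which is nonzero for a suitable $\nu$.
\end{proof}

\section*{Appendix B: Walks Avoiding the Theta Divisor}

The last step of the next proof is the contour argument of oriented percolation \cite{Du}, applied to a deterministic set of obstacles.

\medskip
\noindent{\bf Lemma B.1.} Assume (\ref{5.1}) and fix a translation-invariant metric on $J$. Then some walk (\ref{3.7}) satisfies $\inf_{n\in\Z}\operatorname{dist}(e(n),\Sigma)>0$.

\begin{proof}
For a site $x=(k,l)\in\Z^2$ put $B(x)=kB_++lB_-$. A \emph{chain} of length $N$ is a sequence of sites $x_1,\dots,x_N$ with $\|x_{j+1}-x_j\|_\infty\leq1$, in which no site occurs more than four times.

We first claim that for every Zariski closed $Y\subsetneq J$ and every $s>0$ there is a constant $C$ such that
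\[
\#\{j:\ e+B(x_j)\in Y\}\leq sN+C\tag{B.1}
\]
for all $e\in J$ and all chains. By Noetherian induction we may assume that $Y$ is nonempty and irreducible, and that the claim holds for its proper closed subsets. By (\ref{5.1}), $Y-B(x)\neq Y$ for $x\neq0$. So for each $m\geq1$ the set
\[
Y'=\bigcup_{0<\|x\|_\infty\leq m}Y\cap(Y-B(x))
\]
is a proper closed subset of $Y$. Cut the chain into blocks of $m$ consecutive terms, the last possibly shorter. In each block, either the terms counted in (B.1) all belong to one site, and there are at most four, or each of them is also counted for $Y'$. The count for $Y$ thus exceeds the count for $Y'$ by at most $4(N/m+1)$. Taking $m$ large proves the claim.

By (B.1) there is $N$ such that, for every $e$, each chain of length $N$ has at most $N/4$ terms with $e+B(x_j)\in\Sigma$. Up to translation there are finitely many chains of length $N$, and $J$ is compact. So the same bound holds with $\Sigma$ replaced by its open $d$-neighbourhood, for some $d>0$. Call a site $x$ \emph{bad} if $\operatorname{dist}(B(x),\Sigma)<d$, and \emph{good} otherwise. A chain of length $\ell>N$ has at most $\lceil\ell/N\rceil N/4<\ell/2$ bad terms.

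Let $\mathcal C$ consist of an $N\times N$ square of sites and of all sites reached from it by steps $(1,0)$ and $(0,1)$ onto good sites. Suppose $\mathcal C$ is finite. The union of the closed unit squares centred at its sites has connected interior. Its outer boundary is therefore a simple closed polygon, with $\ell\geq4N$ unit edges. The sites just outside these edges, taken in order, form a chain of length $\ell$. Half of the edges have outer normal $(1,0)$ or $(0,1)$. The site outside such an edge is bad, since otherwise it would belong to $\mathcal C$. This contradicts the bound above.

Hence $\mathcal C$ is infinite, and there are arbitrarily long finite walks with steps $B_\pm$ at distance at least $d$ from $\Sigma$. Index each of them so that its midpoint is $n=0$. By compactness of $J\times\{\pm1\}^{\Z}$, a subsequence converges to a two-sided walk with the same bound.
\end{proof}

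\end{document}
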